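\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[lemma]{}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[On Nash equilibrium schemes]
{On Nash equilibrium schemes and the reconstruction of games from their equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the formats with at least three players in which every game with
finite Nash equilibrium scheme is determined by that scheme, up to linear
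recombination of each player's payoffs. In these formats we find the exact
number of equilibria needed to recover a general game. We also construct an
open set of real games that are determined, up to strategic equivalence, by
their Nash equilibria in the ordinary sense.
\end{abstract}

\maketitle

\section{Introduction}

We study an inverse problem for finite games in normal form:
\begin{center}
{\it When can the payoffs of a game be recovered from its Nash equilibria?}
\end{center}
An equilibrium imposes linear conditions on the payoffs. A game with many
players can have far more equilibria than payoff parameters, but these
equilibria are in very special position. The issue is whether the conditions
they impose are as strong as they can be.

Consider $n\geq 3$ players, and suppose that player $i$ has $a_i+1\geq 2$ pure
strategies. We call $(a_1,\dots,a_n)$ the \emph{format}, and put
$$
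a=a_1+\dots+a_n,\qquad D_i=\prod_{j\neq i}(a_j+1),\qquad
X=\PP^{a_1}\times\dots\times\PP^{a_n}.
$$
In a game $u$, the payoff of player $i$ for the pure strategy
$s\in\{0,\dots,a_i\}$ is a multilinear form $u_{i,s}$ in the mixed strategies
of the opponents. Let $W_i(u)$ be the span of the differences
$u_{i,s}-u_{i,0}$. The forms in $W_1(u),\dots,W_n(u)$ cut out the \emph{Nash
equilibrium scheme} $Z(u)\subset X$ of Abo, Portakal and Sodomaco \cite{APS}.
For a real game, its points with positive coordinates are the totally mixed
Nash equilibria.

Two games are \emph{linearly equivalent} if they have the same spaces $W_i$.
The scheme $Z(u)$ cannot distinguish between such games. Our first result says
exactly when nothing else is lost. It concerns all complex games with finite
scheme, reduced or not.

\begin{thm}\label{thm:scheme}
For a format with $n\geq 3$, the following are equivalent.
\begin{enumerate}
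\item We have $2a_i<a$ for every $i$, and if $n=3$ then also $a_i\geq 2$ for
every $i$.
\item If $u$ and $u'$ are games such that $Z(u)$ is finite and
$Z(u)\subset Z(u')$, then $W_i(u')\subset W_i(u)$ for every $i$.
\item Any two games with the same finite Nash equilibrium scheme are linearly
equivalent.
\end{enumerate}
\end{thm}

We call a format \emph{admissible} if it satisfies (1). For instance, the
format of $n\geq 3$ players with $d$ strategies each is admissible unless
$(n,d)=(3,2)$.

Most work on the algebraic geometry of equilibria goes from payoffs to
equilibria. McKelvey and McLennan \cite{MM} computed the maximal number of
regular totally mixed equilibria, and in \cite{APS} this number is interpreted
as a top Chern class. In the inverse direction, Morris and Ui \cite{MU} compare
games with the same best response correspondences, which contain much more
information than the equilibria. Kuleshov and Schrijvers \cite{KS} study the
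computation of payoffs compatible with observed equilibria. We know of no
earlier classification as in Theorem~\ref{thm:scheme}. Its closest analogues
concern the recovery of foliations from their singular schemes
\cite{GK,CO,AC}, and of tensors from their eigenvectors or singular tuples
\cite{ASS,T}. The cohomological criterion that we use for
(1)$\Rightarrow$(2) is a case of \cite[Theorem 1.1]{AC}.

For a general game, part of the scheme is enough.

\begin{thm}\label{thm:number}
Let $u$ be a general game of admissible format, and let $S\subset Z(u)$ be any
subset. The following are equivalent.
\begin{enumerate}
\item Every game $u'$ with $S\subset Z(u')$ satisfies $W_i(u')\subset W_i(u)$
for all $i$.
\item $S$ has at least $\max_i\,(D_i-a_i)$ elements.
\end{enumerate}
\end{thm}

For example, a general game with $n\geq 4$ players and two strategies each has
about $n!/e$ complex equilibria \cite{MM}. Any $2^{n-1}-1$ of them determine
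all the others.

From the point of view of game theory, one would like to use only actual Nash
equilibria, and to recover more than the spaces $W_i$. Two real games $u$ and
$u'$ are \emph{strategically equivalent} if there are $\mu_i>0$ such that
$$
u'_{i,s}-u'_{i,0}=\mu_i\,(u_{i,s}-u_{i,0})\qquad\text{for all } i \text{ and } s.
$$
Such games have the same best responses, so this is the most that equilibria
could determine.

\begin{thm}\label{thm:real}
In every admissible format there is a nonempty Euclidean open set $\mathcal U$
of real games with the following property. If $u\in\mathcal U$, then every real
game of that format with the same set of Nash equilibria as $u$ is
strategically equivalent to $u$.
\end{thm}

The set $\mathcal U$ cannot be dense: the games in which prescribed pure
strategies are strictly dominant form an open set, and they all have the same
unique equilibrium. The following example shows what can happen outside the
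admissible formats.

\begin{example}\label{ex:fail}
In the format $(1,b,b)$, a finite Nash equilibrium scheme has length $2b$ (see
\ref{product}), whereas $D_1=(b+1)^2$. Hence at least $b^2+1$ independent
bilinear forms in the last two factors vanish on it, although $\dim W_1=1$. In
the format $(2,2,4)$ the length is $6$ and $D_1=15$, so there are at least $9$
such forms, although $\dim W_1=2$. In both formats even the general game fails
to be determined by its scheme.
\end{example}

When $2a_i=a$ for some $i$, Theorem~\ref{thm:scheme} says that some games are
not determined. We do not decide in which of these formats the general game is
determined.

Section~\ref{sec:zero} contains the cohomological criterion and the vanishing
statements. Section~\ref{sec:games} describes games as sections of a vector
bundle. The three theorems are proved in Section~\ref{sec:proofs}.

\medskip

\noindent{\bf Notation.}
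Varieties are complex. For $x=(x_1,\dots,x_n)\in X$, we write $x_{-i}$ for the
tuple with $x_i$ omitted. A property holds for a \emph{general} game if it
holds on a nonempty Zariski open set of games. The empty scheme counts as
finite.

\section{Zero schemes on products of projective spaces}\label{sec:zero}

\begin{say}[The Koszul resolution]\label{koszul}
Let $\E$ be a vector bundle of rank $e$ on a smooth projective variety, and let
$\sigma$ be a section whose zero scheme $Z$ is empty or has pure codimension
$e$. Contraction with $\sigma$ gives an exact sequence
$$
0\to \bigwedge^e\E^*\to\cdots\to\bigwedge^2\E^*\to\E^*\to\cI_Z\to 0.
$$
Twist it by a line bundle $\sL$ and split it into short exact sequences. Taking
cohomology, we obtain two statements.
\begin{enumerate}
\item[(a)] If $H^{k-1}\big(\bigwedge^k\E^*\otimes\sL\big)=0$ for
$2\leq k\leq e$, then the map $H^0(\E^*\otimes\sL)\to H^0(\cI_Z\otimes\sL)$ is
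surjective.
\item[(b)] If $H^{k}\big(\bigwedge^k\E^*\big)=0$ for $1\leq k\leq e$, then
$H^1(\cI_Z)=0$, and so $Z$ is connected.
\end{enumerate}
Statement (a), applied to each summand of a split bundle, is the criterion of
\cite[Theorem 1.1]{AC} for maps to a line bundle. See also \cite{CO}.
\end{say}

Let $\sL_i$ be the line bundle on $X$ of degree $0$ on the $i$-th factor and
degree $1$ on every other factor. It is globally generated, and
$h^0(X,\sL_i)=D_i$. From now on,
$$
\E=\bigoplus_{i=1}^n\sL_i^{\oplus a_i}.
$$
This bundle has rank $a=\dim X$. The bundle $\bigwedge^k\E^*$ is a direct sum
of line bundles
\begin{equation}\label{eq:summand}
\cO_X(k_1-k,\dots,k_n-k),\qquad 0\leq k_l\leq a_l,\quad k_1+\dots+k_n=k.
\end{equation}

\begin{say}[The K\"unneth formula]\label{kunneth}
The line bundle $\cO_X(m_1,\dots,m_n)$ can have nonzero cohomology only in
degree
$$
\sum_{l\,:\,m_l<0}a_l .
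$$
\end{say}

\begin{prop}\label{prop:vanishing}
Suppose that the format is admissible. Then
\begin{enumerate}
\item $H^{k-1}\big(X,\bigwedge^k\E^*\otimes\sL_i\big)=0$ for $2\leq k\leq a$
and every $i$;
\item $H^{k}\big(X,\bigwedge^k\E^*\big)=0$ for $1\leq k\leq a-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that the twist by $\sL_i$ of a summand \eqref{eq:summand} has
nonzero $H^{k-1}$. Let $P$ be the set of factors on which this twist has
nonnegative degree. Then
$$
k_l\geq k-1\ \text{ for } l\in P,\qquad\text{and}\qquad
k-1=\sum_{l\notin P}a_l .
$$
If $P$ is empty, then $k=a+1$, which is out of range. If $P=\{l\}$, then
$$
a-a_l=k-1\leq k_l\leq a_l,
$$
contrary to $2a_l<a$. If $|P|\geq 2$, the inequality $|P|\,(k-1)\leq k$ forces
$k=2$ and $|P|=2$. Then $\sum_{l\notin P}a_l=1$. This means that $n=3$ and that
some $a_l$ equals $1$, which is also excluded.

(2) For $k\geq 1$, a summand \eqref{eq:summand} has negative degree on every
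factor, except on a factor $l$ with $k_l=k$. There is at most one such $l$. If
there is none, the cohomology lies in degree $a>k$. Otherwise it lies in degree
$a-a_l>a_l\geq k$.
\end{proof}

\section{Games and their equilibrium schemes}\label{sec:games}

\begin{defi}
A \emph{game} $u$ is a collection of forms $u_{i,s}\in H^0(X,\sL_i)$, for
$1\leq i\leq n$ and $0\leq s\leq a_i$. It is \emph{real} if the forms have real
coefficients. Set
$$
Q_i=\CC^{a_i+1}/\CC\cdot(1,\dots,1),
$$
and let $e_0,\dots,e_{a_i}\in Q_i$ be the classes of the standard basis
vectors. The game defines sections
$$
\sigma_i=\sum_{s=0}^{a_i}e_s\otimes u_{i,s}
=\sum_{s=1}^{a_i}e_s\otimes(u_{i,s}-u_{i,0})
\ \in\ H^0(X,Q_i\otimes\sL_i).
$$
Together they form a section $\sigma$ of
$\bigoplus_i Q_i\otimes\sL_i\cong\E$, whose zero scheme is $Z(u)$. We call the
forms $f_{i,s}=u_{i,s}-u_{i,0}$, $s\geq 1$, the \emph{equations} of player $i$.
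\end{defi}

Every section of $\E$ comes from a game. Whenever $Z(u)$ is finite, its length
is the top Chern number of $\E$, which we denote by $c$.

\begin{remark}\label{rem:nash}
Let $u$ be real. A \emph{mixed profile} is a point of $X$ with nonnegative
coordinates, normalized to have sum $1$ in each factor. It is a \emph{Nash
equilibrium} if, for every $i$, each $s$ with $x_{i,s}>0$ maximizes
$u_{i,s}(x_{-i})$. We need this condition in two cases.
\begin{itemize}
\item If player $i$ uses all strategies, it reads $\sigma_i(x)=0$.
\item If player $i$ uses all strategies except $s$, it reads
$\sigma_i(x)\in\RR_{\leq 0}\cdot e_s$.
\end{itemize}
\end{remark}

\begin{say}[Product games]\label{product}
The following construction is due to McKelvey and McLennan \cite{MM}. Take
$$
f_{i,s}=\prod_{j\neq i}\ell_{i,s,j}(x_j),
$$
where the $\ell_{i,s,j}$ are general real linear forms. At a point of $Z(u)$,
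each of the $a$ equations has a vanishing factor. On the other hand, at most
$a_j$ of the linear forms on $\PP^{a_j}$ vanish at any point. Hence each
equation has exactly one vanishing factor, and exactly $a_j$ of these factors
are forms on $\PP^{a_j}$. It follows that $Z(u)$ is finite and reduced, and
that all its points are real.

Thus $c$ is the number of ways to assign each equation to a player other than
its owner, so that player $j$ receives $a_j$ equations. In the format $(1,b,b)$
such an assignment is determined by the equation given to the first player, so
$c=2b$. In the format $(2,2,4)$ it is determined by the two equations of the
third player given to the first, so $c=6$.
\end{say}

\section{Recovering games from their equilibria}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Assume (1), and suppose that $Z=Z(u)$ is finite. By \ref{koszul}(a) and
Proposition~\ref{prop:vanishing}, the map
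$H^0(\E^*\otimes\sL_i)\to H^0(\cI_Z\otimes\sL_i)$ is surjective. For $j\neq i$,
the bundle $\sL_j^{-1}\otimes\sL_i$ has degree $-1$ on the $i$-th factor, so it
has no sections. Therefore
\begin{equation}\label{eq:ideal}
H^0(X,\cI_Z\otimes\sL_i)=W_i(u),
\end{equation}
which gives (2). Clearly (2) implies (3).

Now assume that (1) fails. Let $u$ be a product game, with $Z=Z(u)$. We claim
that $h^0(\cI_Z\otimes\sL_i)>a_i$ for some $i$.

Suppose first that $2a_l\geq a$ for some $l$. The construction involves only
$a-a_l\leq a_l$ linear forms on $\PP^{a_l}$, and exactly $a_l$ of them vanish
at each point of $Z$. So the projection of $Z$ to $\PP^{a_l}$ has at most one
point. For $i\neq l$ we get
$$
h^0(\cI_Z\otimes\sL_i)\ \geq\ a_l\prod_{j\neq i,l}(a_j+1)\ \geq\ 2a_l\ >\ a_i .
$$
Suppose next that $2a_l<a$ for all $l$. Then $n=3$ and, say, $a_1=1$. The
inequalities force $a_2=a_3$, and the claim follows from the count in
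Example~\ref{ex:fail}.

Choose $g\in H^0(\cI_Z\otimes\sL_i)\setminus W_i(u)$. Let $u'$ be obtained from
$u$ by replacing $f_{i,1}$ with $f_{i,1}+\varepsilon g$. For small
$\varepsilon\neq 0$ the scheme $Z(u')$ is finite. It contains $Z$ and has the
same length $c$, so it equals $Z$. Since $W_i(u')\neq W_i(u)$, statement (3)
fails.
\end{proof}

For the rest of the paper the format is admissible. Equality \eqref{eq:ideal}
gives $c\geq D_i-a_i$ for every $i$. Taking $a_i$ minimal, we find
\begin{equation}\label{eq:many}
c\ \geq\ (a_i+1)^{n-1}-a_i\ \geq\ n .
\end{equation}

The other two theorems rely on the curves obtained by omitting one equation.
Let $C_i\subset X$ be the zero scheme of all the equations except $f_{i,1}$.

A map from a smooth curve to $\PP^m$ is \emph{ordinary} at a point if the
linear forms vanish there to orders exactly $0,1,\dots,m$. The form of order
$m$ then defines the \emph{osculating hyperplane}. If the curve is irreducible
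and its image spans $\PP^m$, the Wronskian of the coordinates is nonzero, so
the map is ordinary at all but finitely many points.

\begin{lemma}\label{lem:general}
Let $u$ be a general game. Then $Z=Z(u)$ is finite and reduced, and the
following hold for every $i$.
\begin{enumerate}
\item Distinct points of $Z$ have distinct projections to $\PP^{a_i}$.
\item The projection of $Z$ spans $\PP^{a_i}$.
\item $C_i$ is a smooth irreducible curve.
\item The projection $C_i\to\PP^{a_i}$ is ordinary at every $p\in Z$, and its
osculating hyperplane at $p$ contains no $q_i$ with $q\in Z\setminus\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E$ is globally generated, Bertini's theorem shows that $Z$ and $C_i$
are smooth of dimensions $0$ and $1$. They are nonempty by \eqref{eq:many}.

(1) Fix a nonempty set $J$ of players. The pairs $(p,q)\in X\times X$ that
differ exactly in the factors indexed by $J$ form a variety of dimension
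$a+\sum_{j\in J}a_j$. The sections of $\sL_l$ separate $p$ and $q$ unless
$J=\{l\}$. So if $J=\{l\}$, vanishing at both points imposes $2a-a_l>a+a_l$
conditions on $\sigma$. If $|J|\geq 2$, it imposes $2a$ conditions. Thus for
general $\sigma$ only $J=\{1,\dots,n\}$ occurs.

The triples $(\sigma,p,q)$ with this $J$ form a vector bundle over an open
subset of $X\times X$. They therefore form an irreducible variety, of the same
dimension as $H^0(X,\E)$. We record the consequence:
\begin{enumerate}
\item[$(*)$] for general $\sigma$, an algebraic condition on $(\sigma,p,q)$
holds either for all pairs of distinct points of $Z$, or for none.
\end{enumerate}

(2) Choose $j\neq i$ with $a_j$ as small as possible, and set
$D=D_j/(a_i+1)$. Since $n\geq 3$, we have $D\geq a_j+1$. View $H^0(\sL_j)$ as a
space of $(a_i+1)\times D$ matrices. If a nonzero linear form in $x_i$ vanished
on $Z$, then by \eqref{eq:ideal} the space $W_j(u)$ would contain a matrix of
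rank one. But the matrices of rank one have codimension $a_i(D-1)\geq a_j$, so
a general subspace of dimension $a_j$ contains none.

(3) The curve $C_i$ is the zero scheme of a section of a direct summand of $\E$
of rank $a-1$. It is connected by \ref{koszul}(b) and
Proposition~\ref{prop:vanishing}(2). Being smooth, it is irreducible.

(4) By (2) and (3), the projection is ordinary outside a finite subset of
$C_i$. The general form $f_{i,1}$ does not vanish on that subset, so the
projection is ordinary along $Z$. Suppose that the osculating hyperplane at $p$
contains $q_i$ for some $q\in Z\setminus\{p\}$. By $(*)$ it then contains the
whole projection of $Z$, contradicting (2).
\end{proof}

We will also use a classical fact about hyperplane sections of curves.

\begin{prop}[{General position theorem, \cite[Chapter III, \S1]{ACGH}}]
\label{prop:position}
Let $C\subset\PP^r$ be an irreducible curve spanning $\PP^r$. A general
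hyperplane meets $C$ in at least $r$ points, and any $r$ of them are linearly
independent.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Let $\phi_i:X\to\PP^{D_i-1}$ be the morphism defined by $\sL_i$. By
Lemma~\ref{lem:general}, it is injective on $Z=Z(u)$, and $\phi_i(C_i)$ is an
irreducible curve. Let $\PP^r$ be the span of this curve. The set $\phi_i(Z)$
is its section by the general hyperplane $f_{i,1}=0$.

By Proposition~\ref{prop:position}, $Z$ imposes exactly $r$ conditions on
$H^0(\sL_i)$, and any $r$ points of $Z$ impose these same conditions. By
\eqref{eq:ideal}, $r=D_i-a_i$. Hence
$$
h^0(\cI_S\otimes\sL_i)=D_i-\min\{|S|,\,D_i-a_i\}.
$$
The space $H^0(\cI_S\otimes\sL_i)$ contains $W_i(u)$, and equals it exactly
when $|S|\geq D_i-a_i$. Any element of this space can be taken as an equation
of player $i$ in a game $u'$ with $S\subset Z(u')$. The theorem follows.
\end{proof}

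When all players have the same number of strategies, the equilibria that
determine a game can be prescribed freely.

\begin{cor}
Consider $n\geq 3$ players with $d$ strategies each, where $(n,d)\neq(3,2)$,
and put $k=d^{n-1}-d+1$. Then $k$ general points of $X$ lie on exactly one
finite Nash equilibrium scheme.
\end{cor}

\begin{proof}
The linear equivalence classes of general games form an open subset of a
product of Grassmannians, of dimension $n(d-1)k=\dim X^k$. Consider the variety
of such classes together with $k$ ordered distinct points of their scheme. It
has the same dimension, and by Theorem~\ref{thm:number} it maps injectively to
$X^k$. The map is therefore dominant, so $k$ general points lie on $Z(u)$ for a
general $u$. If they also lie on a finite scheme $Z(u')$, then
$Z(u)\subset Z(u')$ by Theorem~\ref{thm:number}. The two schemes have the same
length, so they coincide.
\end{proof}

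To pass from linear to strategic equivalence, we need equilibria in which one
player omits a single strategy. We produce them by keeping the scheme $Z$ fixed
and choosing the simplices of mixed strategies around it. Set
$$
R_i=\{0,\dots,a_i\}\ \text{ if } a_i\geq 2,\qquad R_i=\{0\}\ \text{ if } a_i=1.
$$

\begin{prop}\label{prop:open}
There is a nonempty open set $\mathcal U$ of real games $u$ with the following
properties.
\begin{enumerate}
\item $Z(u)$ is finite and reduced, and all its points are totally mixed Nash
equilibria.
\item For every $i$ and every $s\in R_i$, there is a Nash equilibrium $z^{i,s}$
at which player $i$ uses all strategies except $s$, and $\sigma_i(z^{i,s})$ is
a negative multiple of $e_s$.
\end{enumerate}
\end{prop}

\begin{proof}
A small real perturbation of a product game still has $c$ simple real zeros.
So we may choose a real section $\sigma$ that satisfies
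Lemma~\ref{lem:general} and whose zero set $Z$ is real. We will modify it by
real linear changes of coordinates on the spaces $\PP^{a_i}$ and $Q_i$. Only
real points are considered in this proof.

\smallskip
\noindent\emph{Step 1: local coordinates.}
By \eqref{eq:many} we can choose distinct points $p^1,\dots,p^n\in Z$. Let
$h_i$ be a real linear form defining the osculating hyperplane of
$C_i\to\PP^{a_i}$ at $p^i$. By Lemma~\ref{lem:general}(4), it vanishes at no
other point of $Z$.

Fix $i$ and write $m=a_i$. Near $p^i$, normalize the factors $j\neq i$ by
$h_j(x_j)=1$. Then $\sigma_i$ becomes a function with values in $Q_i(\RR)$. Let
$\Gamma_i$ be the set of points near $p^i$ where $\sigma_j=0$ for all
$j\neq i$. As $p^i$ is a simple zero of $\sigma$, the set $\Gamma_i$ is a
manifold, and $\sigma_i$ maps it diffeomorphically onto a neighborhood of $0$
in $Q_i(\RR)$. Thus $C_i$ has a real analytic parametrization $\gamma(\tau)$
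near $p^i$ with
$$
\sigma_i(\gamma(\tau))=\tau\,e_1 .
$$
The projection to $\PP^m$ is ordinary at $p^i$. Hence, for a suitable local
lift to $\RR^{m+1}$, there is a basis $y_0,\dots,y_m$ of linear forms with
$y_m=h_i$ and
$$
y_k(\gamma(\tau))=\tau^k+O(\tau^{k+1}).
$$

\smallskip
\noindent\emph{Step 2: the simplex of player $i$.}
Choose linearly independent monic real polynomials $P_0,\dots,P_m$ of degree
$m$, and numbers $\tau_s$ for $s\in R_i$, such that
\begin{itemize}
\item $P_t(0)>0$ for all $t$;
\item $\tau_s$ is a simple root of $P_s$, and $P_t(\tau_s)>0$ for $t\neq s$;
\item $\tau_0<0<\tau_1$ if $m\geq 2$.
\end{itemize}
For $m=1$, take $P_0=\tau+1$ and $P_1=\tau+2$. For $m\geq 2$, start from
$\tau_0=-1$, $\tau_s=s$ for $s\geq 1$, and
$$
P_s=(\tau-\tau_s)\big(\tau-\tau_s-\tfrac12\big)(\tau+3)^{m-2}.
$$
The three conditions hold, and they persist under a small perturbation that
makes these monic polynomials linearly independent.

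Write $P_s=\sum_k c_{s,k}\tau^k$. For $\delta>0$, the forms
$$
\lambda_{i,s}=\sum_{k=0}^m c_{s,k}\,\delta^{m-k}\,y_k,\qquad 0\leq s\leq m,
$$
are a basis of the linear forms on $\PP^m$. As $\delta\to 0$, we have
$$
\lambda_{i,s}\to h_i\qquad\text{and}\qquad
\delta^{-m}\lambda_{i,s}(\gamma(\delta\tau))\to P_s(\tau),
$$
the second limit being in $C^1$ on bounded intervals.

Carry this out for all players, with one sufficiently small $\delta$. Then the
following hold.
\begin{enumerate}
\item[(i)] At each point of $Z$, the forms
$\lambda_{i,0},\dots,\lambda_{i,a_i}$ are nonzero and have a common sign.
\item[(ii)] For $s\in R_i$, the form $\lambda_{i,s}$ has a simple zero along
$\gamma$ at a point $z^{i,s}=\gamma(\tau'_s)$, where $\tau'_s$ has the sign of
$\tau_s$. At this point $\lambda_{i,t}>0$ for $t\neq s$, and $\lambda_{j,t}>0$
for all $j\neq i$ and all $t$.
\end{enumerate}
Indeed, (i) follows from the second limit at $p^i$, and from the first limit at
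the other points of $Z$. In (ii), the statements about player $i$ follow from
the second limit. The last statement holds because $z^{i,s}\to p^i$ and
$\lambda_{j,t}\to h_j$, while $h_j=1$ in our normalization.

\smallskip
\noindent\emph{Step 3: the payoffs of player $i$.}
Put $w_s=\sigma_i(z^{i,s})=\tau'_se_1\neq 0$. If $m=1$, let $T_i$ be the
automorphism of $Q_i(\RR)$ with $T_iw_0=-e_0$.

Suppose that $m\geq 2$. The numbers $\tau'_s$ take both signs, so there are
$b_s>0$ with $\sum_s b_sw_s=0$. Among the tuples $(w_0,\dots,w_m)$ satisfying
this relation, those for which $w_1,\dots,w_m$ is a basis are dense. Since
$\sigma_i|_{\Gamma_i}$ is a diffeomorphism onto an open set, we can move the
points $z^{i,s}$ slightly within $\Gamma_i$ so that their images $w_s$ form
such a tuple. We then perturb $\lambda_{i,s}$ so that it vanishes at the new
$z^{i,s}$.

These changes can be made arbitrarily small. So the strict inequalities in (i)
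and (ii) persist, and $\lambda_{i,s}$ still has a simple zero at $z^{i,s}$
along the smooth curve $\Gamma_i\cap\sigma_i^{-1}(\RR w_s)$. Since
$\sum_s e_s=0$, there is an automorphism $T_i$ of $Q_i(\RR)$ with
$$
T_i(b_sw_s)=-e_s\qquad\text{for } 0\leq s\leq m .
$$

\smallskip
\noindent\emph{Step 4: conclusion.}
Take the $\lambda_{i,s}$ as homogeneous coordinates on $\PP^{a_i}$, and let $u$
be a real game with section $(T_1\sigma_1,\dots,T_n\sigma_n)$ in these
coordinates. Its scheme is $Z$, so (i) gives property (1). By (ii), $z^{i,s}$
is a mixed profile whose only vanishing coordinate is $\lambda_{i,s}$. At this
profile every player $j\neq i$ is indifferent among all strategies, and
$T_i\sigma_i$ is a negative multiple of $e_s$. By Remark~\ref{rem:nash} it is a
Nash equilibrium, which gives property (2).

Finally, each point of $Z$ is a nondegenerate solution of $a$ real equations on
$X(\RR)$. So is $z^{i,s}$, for the system
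$$
\sigma_j=0\ \ (j\neq i),\qquad T_i\sigma_i\in\RR e_s,\qquad \lambda_{i,s}=0 .
$$
By the implicit function theorem, these solutions and the strict inequalities
persist for all real games near $u$. The $c$ totally mixed solutions continue
to exhaust the scheme, which stays finite of length $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $\mathcal U$ be as in Proposition~\ref{prop:open}. Take $u\in\mathcal U$,
and let $u'$ be a real game with the same Nash equilibria. Denote their
sections by $\sigma$ and $\sigma'$.

The scheme $Z(u)$ is reduced and consists of totally mixed equilibria, so
$Z(u)\subset Z(u')$. By Theorem~\ref{thm:scheme} there are
$A_i\in\End(Q_i)$ with $\sigma'_i=A_i\sigma_i$. For $s\in R_i$, the profile
$z^{i,s}$ is an equilibrium of $u'$. Remark~\ref{rem:nash} then gives
$$
A_ie_s=\mu_{i,s}\,e_s\qquad\text{with }\mu_{i,s}\geq 0 .
$$
If $a_i=1$, this says that $A_i$ is a nonnegative scalar. If $a_i\geq 2$, the
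equality holds for all $s$. Up to a scalar, the only linear relation among the
$e_s$ is $\sum_s e_s=0$, so the $\mu_{i,s}$ are all equal. In both cases
$\sigma'_i=\mu_i\sigma_i$ with $\mu_i\geq 0$.

Suppose that $\mu_i=0$ for some $i$. Near a point of $Z(u)$, the real solutions
of $\sigma_j=0$, $j\neq i$, form a manifold of dimension $a_i\geq 1$. All of
them would be totally mixed equilibria of $u'$, whereas $u$ has only finitely
many. Hence every $\mu_i$ is positive, and $u'$ is strategically equivalent
to $u$.
\end{proof}

\end{document}
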